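\documentclass[aps,prd,onecolumn,nofootinbib,showkeys,a4paper,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{Global Convergence and Exponentially Accurate Averaging in Scalar Field Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a homogeneous scalar field coupled to a perfect fluid in the presence of a geometric term $G(a)=\kappa^2a^{-p}$. We first prove that a single-well potential attracts every expanding solution, for any positive coupling function and without a bound on the initial energy. We then consider an analytic minimum of mass $m$ and zero height, where averaging was known to be accurate to $\mathcal O(H)$. We show that expanding solutions correspond bijectively to solutions of the averaged system, and we construct the corrections to all orders. After optimal truncation the error is at most a power of $m\tau$ times $e^{-m\tau}$, where $\tau$ is the age of the averaged universe. It improves to $e^{-2m\tau}$ if the potential and the coupling are even. The bounds hold for all late times, with constants that do not depend on the solution. Examples with a quadratic potential show that the series diverges and that both exponents are optimal for it. The proof rests on the complete monotonicity of the averaged Hubble rate.
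\end{abstract}

\keywords{scalar field cosmology; averaging; exponential asymptotics; complete monotonicity}
\maketitle

\section{Introduction}

A scalar field that oscillates about a quadratic minimum behaves on average like dust, as Turner~\cite{Turner} observed. This replacement is routine in models of reheating and of ultralight dark matter. Its justification raises two questions: whether the field reaches the minimum, and how accurate the averaged description is afterwards.

Miritzis~\cite{Miritzis} and Giamb\`o and Miritzis~\cite{GM} treated the first question by dynamical systems methods. Leon and Franz-Silva~\cite{LFS} and Leon, Kozak and Michea~\cite{LKM} allowed a coupling $\chi(\phi)$ together with a geometric term. For a single well, the main theorem of~\cite{LKM} assumes bounds on $V'$ and $\chi'/\chi$ and concludes that $\phi$ tends to $0$ or $\pm\infty$. The infinite limits are excluded there under a bound on the initial energy.

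On the second question, Rendall~\cite{Rendall} proved leading late-time expansions for a massive field. Alho, Hell and Uggla~\cite{AHU} and Alho, Bessa and Mena~\cite{ABM} found the attractors of scalar--fluid models by averaging. Fajman, Hei{\ss}el and Jang~\cite{FHJ} obtained errors of order $H$ on long finite intervals. Leon and Michea~\cite{LM} and Ref.~\cite{LKM} state an $\mathcal O(H)$ error as $t\to\infty$. Higher corrections have been derived formally. \'Alvarez, Mart\'inez Alonso, Medina and V\'azquez~\cite{Alvarez} gave the full series for the flat quadratic model without matter. Salehian, Namjoo and Kaiser~\cite{SNK} developed a systematic expansion in $H/m$, and Luu and Prescod-Weinstein~\cite{LPW} reconstruct axion oscillations from such expansions. We know of no remainder bound for these expansions that is uniform in the order.

For analytic systems with one fast phase and a \emph{fixed} small parameter, exponentially accurate averaging is due to Neishtadt~\cite{Neishtadt}. Ramis and Sch\"afke~\cite{RS} derived it from the factorial growth of the averaging series, and Treschev~\cite{Treschev} related the exponent to the averaged flow in complex time. These theorems do not by themselves give the estimate needed here. The small parameter $H$ is one of the unknowns, the time interval is infinite, and errors in the slow variables can grow.

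We improve both results of~\cite{LKM}. Theorem~\ref{thm:global} removes the alternatives $\phi\to\pm\infty$ for a single well, along with the bounds on $V'$, $\chi'/\chi$ and the energy. Our main result, Theorem~\ref{thm:main}, replaces the $\mathcal O(H)$ error by an exponentially small one, uniformly in time and in the solution. Theorem~\ref{thm:sharp} shows that its exponents are optimal. We use convolution estimates for inverse Laplace transforms in the spirit of Costin~\cite{Costin}. The potential-theoretic proof of divergence follows an idea used by P\'erez-Marco~\cite{PM} for Birkhoff normal forms.

Section~\ref{sec:system} sets up the equations, proves global convergence and states the averaging theorem. Section~\ref{sec:series} constructs the averaging series and bounds its terms. Section~\ref{sec:full} passes from the series to true solutions. Section~\ref{sec:quad} treats the quadratic potential, and Section~\ref{sec:end} concludes.

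\section{Coupled Dynamics and Main Results}
\label{sec:system}

\subsection{System, hypotheses and global convergence}

With $y=\dot\phi$ and $G=\kappa^2a^{-p}\ge0$, the model of~\cite{LKM} is
\begin{equation}\label{system}
\begin{aligned}
\dot H&=-\tfrac12(\gamma\rho_m+y^2)-\tfrac p6G,\qquad \dot G=-pHG,\qquad\dot\phi=y,\\
\dot\rho_m&=-3\gamma H\rho_m-\tfrac12(4-3\gamma)\rho_m\,y\,\chi'/\chi,\\
\dot y&=-3Hy-V'+\tfrac12(4-3\gamma)\rho_m\,\chi'/\chi,
\end{aligned}
\end{equation}
with $\rho_m\ge0$ and the constraint
\begin{equation}\label{constraint}
3H^2=\rho_m+\tfrac12y^2+V(\phi)+\Lambda+G.
\end{equation}
A solution is \emph{expanding} if $H(t_0)>0$.

\noindent\textbf{Hypotheses.}
\begin{enumerate}[label=(H\arabic*)]
\item $V\in C^2(\mathbb R)$, $V\ge0$, and $V'$ does not vanish identically on any interval.
\item $\chi\in C^2(\mathbb R)$ and $\chi>0$.
\item $\Lambda\ge0$, $p>0$ and $\gamma\in[1,2]$.
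\end{enumerate}
As in~\cite{LKM}, we single out two classes of potentials.
\begin{itemize}
\item \emph{Case A (single well):} $V(0)=0$ and $\phi V'(\phi)>0$ for $\phi\ne0$.
\item \emph{Case B (runaway):} $V'<0$ everywhere.
\end{itemize}

\begin{thm}[Global convergence]\label{thm:global}
Under (H1)--(H3), every expanding solution exists for all $t\ge t_0$, has $H>0$, and satisfies $\phi(t)\to\phi_\infty\in[-\infty,+\infty]$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\phi_\infty$ is finite, then $V'(\phi_\infty)=0$.
\item If $V$ is nondecreasing near $+\infty$, then $\phi_\infty\ne+\infty$. If $V$ is nonincreasing near $-\infty$, then $\phi_\infty\ne-\infty$.
\item If $V$ has a limit $V_\infty$ at $\phi_\infty$, then $(\rho_m,y,G)\to0$ and $3H^2\to\Lambda+V_\infty$.
\end{enumerate}
In Case A, therefore, $\phi\to0$ and $H\to\sqrt{\Lambda/3}$ for all expanding data. In Case B, $\phi\to+\infty$.
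\end{thm}

\begin{proof}
The constraint gives $0\le-\dot H\le3\max\{1,p/6\}H^2$, so $H$ is positive and nonincreasing. Hence $y,\rho_m,G$ are bounded and the solution is global. Put $U=\frac12y^2+\rho_m$ and $\mathcal E=U+V(\phi)$. Integrating $\dot H$ shows that $U$ and $G$ are integrable on $[t_0,\infty)$. Since $G$ is monotone, $G\to0$. Also
\begin{equation}\label{energy}
\dot{\mathcal E}=-3H(y^2+\gamma\rho_m)\le-3HU .
\end{equation}

Suppose that $t_j\to\infty$ and $\phi(t_j)\to\bar\phi\in\mathbb R$. On the intervals $[t_j,t_j+1]$ the field stays in a fixed compact set, so $\dot y$ and $\dot\rho_m$ are uniformly bounded there. Integrability of $U$ forces $y,\rho_m\to0$ uniformly on these intervals. Integrating the equation for $y$ over them gives $V'(\bar\phi)=0$. The set of limit points of $\phi$ in $[-\infty,+\infty]$ is connected, so by (H1) it is a single point. This proves convergence and (i). In (iii), $U=\mathcal E-V(\phi)$ converges and is integrable, so it tends to zero.

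For (ii), suppose that $\phi\to+\infty$ and that $V$ is nondecreasing on the range of $\phi$ for $t\ge t_1$. By (H1), $V(\phi(t))$ is eventually bounded away from zero, so $H\ge\eta>0$. Define the locally Lipschitz functions
\[
\phi_{\max}(t)=\max_{[t_1,t]}\phi,\qquad B=\mathcal E-V(\phi_{\max}).
\]
We have $B\le U$, with equality when $\phi=\phi_{\max}$. As $V(\phi_{\max})$ is nondecreasing, \eqref{energy} gives $\dot B\le-3\eta U\le-3\eta B$ almost everywhere. Thus $B\le U(t_1)e^{-3\eta(t-t_1)}$. The derivative of $\phi_{\max}$ vanishes where $\phi<\phi_{\max}$ and equals $y$ almost everywhere else. Consequently
\[
0\le\dot\phi_{\max}\le\sqrt{2U(t_1)}\,e^{-3\eta(t-t_1)/2}.
\]
So $\phi$ is bounded above, a contradiction. The other end is symmetric.
\end{proof}

\subsection{The averaged system and the averaging theorem}

From now on we also assume
\begin{enumerate}[label=(H\arabic*),start=4]
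\item $\Lambda=0$; $V$ and $\chi$ are real analytic near $0$; $V(0)=V'(0)=0$ and $V''(0)=m^2>0$.
\end{enumerate}
We rescale time so that $m=1$ and write $^*$ for complex conjugation. Put
\[
A(\phi)=\big(\chi(\phi)/\chi(0)\big)^{(3\gamma-4)/2},\qquad \rho_m=rA(\phi),\qquad z=(y+i\phi)/\sqrt2 .
\]
Then \eqref{system} becomes
\begin{equation}\label{full}
\dot z=iz+F,\qquad\dot H=P,\qquad\dot r=-3\gamma Hr,\qquad\dot G=-pHG,
\end{equation}
where
\begin{equation}\label{FP}
F=-\tfrac32H(z+z^*)-\tfrac1{\sqrt2}\big[V'(\phi)-\phi+rA'(\phi)\big],\qquad
P=-\tfrac12y^2-\tfrac\gamma2rA(\phi)-\tfrac p6G .
\end{equation}

The averaged system describes three noninteracting fluids and a uniformly rotating phase. With $(w_1,w_2,w_3)=(3,3\gamma,p)$, it reads
\begin{equation}\label{avg}
\dot\zeta=(i-\tfrac32h)\zeta,\qquad\dot\varrho_l=-w_lh\varrho_l,\qquad
\dot h=-\tfrac16\sum_lw_l\varrho_l,\qquad3h^2=\sum_l\varrho_l,
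\end{equation}
where $\varrho_1=|\zeta|^2$, $\varrho_l\ge0$ and $h>0$. In the variables $\varrho_l/3h^2$ this is the averaged system of~\cite{LKM}. Let $w_-$ and $w_+$ be the least and greatest $w_l$. Then $w_-/2\le(1/h)\dot{}\le w_+/2$. Each averaged solution thus begins at a big bang at a finite time, and its \emph{age} $\tau$, the time elapsed since then, satisfies
\begin{equation}\label{age}
\frac{2}{w_+\tau}\le h\le\frac2{w_-\tau}.
\end{equation}

Given an averaged solution, we look for a solution of \eqref{full} in the form
\begin{equation}\label{nu}
r=\varrho_2e^{-3\gamma\nu},\qquad G=\varrho_3e^{-p\nu},\qquad\dot\nu=H-h .
\end{equation}
Here $e^\nu$ is the ratio of the true to the averaged scale factor. The unknown is $X=(z,H,\nu)$. In view of \eqref{age}, relative errors are measured by
\[
|X|_\tau=\tau|z|+\tau|H|+|\nu| .
\]
Proposition~\ref{prop:series} below defines $X_0=(\zeta,h,0)$ and corrections $X_j=(z_j,H_j,\nu_j)$. Each is obtained from the averaged solution by finitely many algebraic operations, derivatives and quadratures. Set $\omega=2$ if $V$ and $\chi$ are even near $0$, and $\omega=1$ otherwise.

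\begin{thm}[Exponentially accurate averaging]\label{thm:main}
Assume (H1)--(H4). There are constants $C,b,\tau_*$, depending only on $\gamma$, $p$ and the germs of $V$ and $\chi$ at $0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each solution of \eqref{avg} there is a unique expanding solution of \eqref{system}--\eqref{constraint}, of the form \eqref{nu}, such that
\begin{equation}\label{allorders}
\Big|X-\sum_{j<n}X_j\Big|_\tau\le C\,n^b\frac{n!}{(\omega\tau)^n}
\qquad\text{for all }n\ge1,\ \tau\ge\tau_* .
\end{equation}
\item In particular,
\begin{equation}\label{optimal}
\Big|X-\sum_{j<\lfloor\omega\tau\rfloor}X_j\Big|_\tau\le C\,\tau^{b+1/2}e^{-\omega\tau}\qquad\text{for all }\tau\ge\tau_* .
\end{equation}
\item The correspondence in (i) is a bijection onto the expanding solutions with $\phi\to0$. In Case A these are all the expanding solutions. Near the origin of $\mathbb C\times[0,\infty)^2$, the induced map $(\zeta,\varrho_2,\varrho_3)\mapsto(z,r,G)$ is a topological conjugacy between the two forward flows that preserves time.
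\end{enumerate}
\end{thm}

\begin{rem}
The density parameters are Lipschitz functions of $X$ in the norm $|\cdot|_\tau$, so they obey the same estimates. The case $n=1$ is the $\mathcal O(H)$ bound. In the original units, \eqref{optimal} is at most a power of $m/H$ times $\exp[-2\omega m/(w_+H)]$.
\end{rem}

\begin{rem}
The averaged partner of a solution is fixed at infinity, and not by equality of data at a finite time. This is necessary in general. If $\gamma=1$ and $G=0$, the averaged matter fraction is constant, so matching at a finite time can leave an error that does not decay.
\end{rem}

\section{Complete Monotonicity, Recursion, and Growth Estimates}
\label{sec:series}

The letter $K$ denotes constants with the same dependence as $C$. They may change from line to line, and they never depend on the order or on the solution.

\subsection{Function spaces}

For an integer $n\ge0$, let $\cB_n$ be the Banach space of Laplace transforms $f(\tau)=\int_{[0,\infty)}e^{-\lambda\tau}d\mu(\lambda)$ of locally finite complex measures such that
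\[
|\mu|([0,\lambda])\le\|f\|_n\,\lambda^n/n!\qquad(\lambda\ge0),
\]
where $\|f\|_n$ is the least admissible constant. Write $f^\sharp$ for the transform of $|\mu|$, and $If=\int_\tau^\infty f$.

\begin{lemma}\label{lem:B}
We have
\begin{equation}\label{Bprops}
|f|\le f^\sharp\le\frac{\|f\|_n}{\tau^n},\qquad
\|fg\|_{n+l}\le\|f\|_n\|g\|_l,\qquad
\|\dot f\|_{n+1}\le(n+1)\|f\|_n,\qquad
\|If\|_n\le\frac{\|f\|_{n+1}}n,
\end{equation}
the last for $n\ge1$. Every averaged solution satisfies $\|h\|_1+\sum_l\|\varrho_l\|_2\le K$, and the measures of $h$ and $\varrho_l$ are positive.
\end{lemma}

\begin{proof}
Let $J(\lambda)=|\mu|([0,\lambda])$. The first bound follows from $f^\sharp=\tau\int_0^\infty e^{-\lambda\tau}J\,d\lambda$. Products correspond to convolutions. For $n\ge1$, if $g$ has measure $\mu'$, then
\[
|\mu*\mu'|([0,\lambda])\le\|f\|_n\int_0^\lambda\frac{(\lambda-s)^{n-1}}{(n-1)!}\,|\mu'|([0,s])\,ds\le\|f\|_n\|g\|_l\frac{\lambda^{n+l}}{(n+l)!},
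\]
and the case $n=0$ is immediate. Differentiation multiplies $\mu$ by $-\lambda$, which gives the third bound. The operator $I$ divides $\mu$ by $\lambda$. The identity $\int_0^\lambda s^{-1}dJ=J(\lambda)/\lambda+\int_0^\lambda s^{-2}J\,ds$ then gives the fourth.

In reversed time, the equations for $(h,\varrho_1,\varrho_2,\varrho_3)$ are polynomial with nonnegative coefficients. By induction, $(-d/d\tau)^k$ of each of these functions is nonnegative for every $k$. Bernstein's theorem~\cite{Widder} states that such a function on $(0,\infty)$ is the Laplace transform of a positive measure. For a positive measure,
\begin{equation}\label{tauber}
\mu([0,\lambda])\le e\,f(1/\lambda).
\end{equation}
Now use \eqref{age} and $\varrho_l\le3h^2$.
\end{proof}

The next lemma inverts the linearized Friedmann equation. Let $Q=\frac16\sum_lw_l^2\varrho_l$, so that $\ddot h=Qh$.

\begin{lemma}\label{lem:Green}
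For $n\ge2$ and $S\in\cB_{n+2}$, the equation $\ddot u-Qu=S$ has a unique solution in $\cB_n$. It satisfies
\begin{equation}\label{Green}
u=h\,I\big(h^{-2}I(hS)\big),\qquad\|u\|_n\le Kn^{-2}\|S\|_{n+2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{age}, the homogeneous solutions $h$ and $h\int_0^\tau h^{-2}$ have sizes $\tau^{-1}$ and $\tau^2$. So there is at most one solution that is $\mathcal O(\tau^{-2})$, and the quadrature in \eqref{Green} is one. To bound its norm, consider the series $\sum_{k\ge0}(I^2Q)^kI^2S$. The operator $I^2Q$ has norm at most $\|Q\|_2/[n(n+1)]$ on $\cB_n$. This proves the lemma for all $n$ above a fixed bound.

For the finitely many remaining $n$, put $v=hI(h^{-2}I(hS^\sharp))$. Then $0\le v\le K\|S\|_{n+2}\tau^{-n}$ and $v=I^2(Qv+S^\sharp)$. Iterating this identity gives $\sum_k(I^2Q)^kI^2S^\sharp\le v$. Since $Q$ has a positive measure, the terms of this series have positive measures, which dominate those of the series for $S$. By \eqref{tauber}, their total mass on $[0,\lambda]$ is at most $K\|S\|_{n+2}\lambda^n$. The series for $S$ therefore defines a solution in $\cB_n$ with the required bound.
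\end{proof}

Put $\zeta^{[k]}=\zeta^k$ for $k\ge0$ and $\zeta^{[k]}=(\zeta^*)^{|k|}$ for $k<0$. Fix a constant $L\ge1$ with $L^2\ge\|\varrho_1\|_2$ for all averaged solutions. Let $\cA_n$, the space of \emph{weight} $n$, consist of the formal sums
\[
f=\sum_{|k|\le n}f_k\,\zeta^{[k]},\qquad f_k\in\cB_{n-|k|},\qquad\|f\|_n=\sum_kL^{|k|}\|f_k\|_{n-|k|}.
\]
We call the $k$th term \emph{mode} $k$, and we multiply by the rule $\zeta\zeta^*=\varrho_1$. By Lemma~\ref{lem:B}, weights add and the norm is submultiplicative. Evaluated along the averaged solution, $|f|\le\|f\|_n\tau^{-n}$ and $\dot f=(iR+D)f$. Here $R$ multiplies mode $k$ by $k$, and
\begin{equation}\label{D}
D(f_k\zeta^{[k]})=(\dot f_k-\tfrac32|k|hf_k)\zeta^{[k]},\qquad
\|D(f_k\zeta^{[k]})\|_{n+1}\le(n+1+K|k|)\,\|f_k\zeta^{[k]}\|_n .
\end{equation}
The coefficient of $n$ in \eqref{D} is exactly one. This is what produces the sharp exponent.

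\subsection{The averaging recursion}

We seek $z_j,H_j\in\cA_{j+1}$ and $\nu_j\in\cA_j$, with $H_j$ and $\nu_j$ invariant under conjugation. Insert $X=\sum_jX_j$ and \eqref{nu} into the Taylor series of $F$ and $P$. Every term has weight at least two. Let $F_j$ and $P_j$ be the parts of weight $j+2$; they involve only $X_0,\dots,X_j$. The equations \eqref{full} and \eqref{nu} become, for $j\ge0$,
\begin{equation}\label{rec}
i(R-1)z_{j+1}+Dz_j=F_j,\qquad iRH_{j+1}+DH_j=P_j,\qquad iR\nu_{j+1}+D\nu_j=H_j-\delta_{j0}h .
\end{equation}
We call mode $1$ of $z$ and mode $0$ of $H$ and $\nu$ \emph{resonant}.

\begin{prop}\label{prop:series}
The system \eqref{rec} has a unique solution with $X_0=(\zeta,h,0)$ and $\nu_1=0$. If $\omega=2$, then $z_j$ has only odd modes, and $H_j,\nu_j$ have only even modes.
\end{prop}

\begin{proof}
For $j=0$, the resonant part of \eqref{rec} is the averaged system. Once $X_0,\dots,X_j$ are known, the nonresonant part of \eqref{rec} gives the nonresonant part of $X_{j+1}$, on division by $i(k-1)$ or $ik$.

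For $j\ge1$, write the resonant part of $X_j$ as $(c_j\zeta,g_j,u_j)$. Let $F_j^\circ,P_j^\circ$ be $F_j,P_j$ with this part set to zero. Let $\sigma_j\zeta$ be mode $1$ of $F_j^\circ$, and let $\pi_j$ be mode $0$ of $P_j^\circ$. Then $\sigma_j\in\cB_{j+1}$ and $\pi_j\in\cB_{j+2}$ are already known. The term $X_j$ enters $F_j,P_j$ linearly, through the weight-two part of \eqref{FP}. The resonant part of \eqref{rec} is therefore
\[
\dot c_j=-\tfrac32g_j+\sigma_j,\qquad
\dot g_j=-\varrho_1\operatorname{Re}c_j+\tfrac16(w_2^2\varrho_2+w_3^2\varrho_3)u_j+\pi_j,\qquad\dot u_j=g_j .
\]
For functions that vanish at infinity, this is equivalent to
\begin{equation}\label{res}
\ddot u_j-Qu_j=\pi_j+\varrho_1\operatorname{Re}I\sigma_j,\qquad g_j=\dot u_j,\qquad c_j=-I\sigma_j-\tfrac32u_j .
\end{equation}
Lemma~\ref{lem:Green} solves \eqref{res} uniquely for $j\ge2$.

For $j=1$ we show that the source in the first equation vanishes, so that $u_1=0$ is a solution. Say that an element has real or imaginary \emph{type} if all its coefficients $f_k$ are real or purely imaginary, respectively. Conjugation preserves the type. The element $y_0=(\zeta+\zeta^*)/\sqrt2$ has real type and $\phi_0=(\zeta-\zeta^*)/(\sqrt2i)$ has imaginary type, so $F_0$ and $P_0$ have real type. Denote nonresonant parts by a tilde. By \eqref{rec}, $\tilde\nu_1=0$, and $\tilde z_1,\tilde H_1$ have imaginary type. The corresponding $\tilde y_1$ has imaginary type and $\tilde\phi_1$ has real type. Now
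\begin{align*}
F_1^\circ&=-\tfrac3{\sqrt2}(\tilde H_1y_0+h\tilde y_1)-\tfrac1{\sqrt2}\big[V'''(0)\phi_0\tilde\phi_1+\tfrac16V''''(0)\phi_0^3+A''(0)\varrho_2\phi_0\big],\\
P_1^\circ&=-y_0\tilde y_1-\tfrac\gamma2A'(0)\varrho_2\phi_0
\end{align*}
both have imaginary type. Hence $\operatorname{Re}\sigma_1=0$. Since $P_1^\circ$ is invariant under conjugation, $\pi_1$ is also real, so $\pi_1=0$.

If $\omega=2$, then $F$ is odd and $P$ is even in $z$. The statement about modes follows by induction.
\end{proof}

For example, $H_1=-\frac14\operatorname{Im}\zeta^2$. If the scalar field keeps a positive share of the energy, the relative error of the uncorrected average is thus no smaller than order $H$.

\subsection{Growth of the corrections}

For $j\ge1$, put $M_j=\|z_j\|_{j+1}+\|H_j\|_{j+1}+\|\nu_j\|_j+\delta_{j1}$. Let $Y_j$ be the same sum of norms restricted to the nonresonant modes. The construction gives $M_1\le K$.

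Give a term of weight $j+2$ in $F$ or $P$ the factor $s^j$, and replace all factors by their norms. By analyticity, the result is a power series in $s$ and $\sum_j(M_j-\delta_{j1})s^j$ that converges near $(0,0)$. Cauchy's inequalities give a constant $K_0$ such that, coefficient by coefficient,
\begin{equation}\label{maj}
\sum_{j\ge0}\big(\|F_j\|_{j+2}+\|P_j\|_{j+2}\big)s^j\ \ll\ \frac{K_0}{1-K_0\sum_{j\ge1}M_js^j}.
\end{equation}
For $j\ge1$, the coefficient of $s^j$ on the right is $K_0^2M_j+N_j$, where
\[
N_j=K_0\sum_{q\ge2}K_0^q\sum_{\substack{i_1+\dots+i_q=j\\ i_1,\dots,i_q\ge1}}M_{i_1}\cdots M_{i_q}.
\]

\begin{lemma}\label{lem:growth}
Let $\Gamma_j=b(b+1)\cdots(b+j-1)/\omega^j$. There are constants $b\ge1$ and $\delta,\vartheta>0$, with $K_0\delta\vartheta\le\frac12$, such that for all $j,q\ge1$
\begin{equation}\label{growth}
M_j\le\delta\Gamma_j,\qquad\sum_{i_1+\dots+i_q=j}\Gamma_{i_1}\cdots\Gamma_{i_q}\le\vartheta^{q-1}\Gamma_j .
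\end{equation}
\end{lemma}

\begin{proof}
Each divisor $d=|k-1|$ or $d=|k|$ that occurs in \eqref{rec} satisfies $d\ge\omega$ and $|k|\le2d$. By \eqref{D} and \eqref{maj},
\[
Y_{j+1}\le(j/\omega+K)M_j+N_j\qquad(j\ge1).
\]
For $j\ge2$, the same majorant gives $\|\sigma_j\|_{j+1}+\|\pi_j\|_{j+2}\le K(Y_j+N_j)$. Equation \eqref{res} and Lemmas~\ref{lem:B} and~\ref{lem:Green} then give $M_j\le Y_j+K(Y_j+N_j)/j$. Together these yield
\begin{equation}\label{Mrec}
M_{j+1}\le\Big(\frac j\omega+K_1\Big)M_j+K_1N_j+\frac{K_1N_{j+1}}{j+1}\qquad(j\ge1),
\end{equation}
where $K_1$ does not involve $b$.

For $1\le i\le j/2$ we have
\[
\frac{\Gamma_i\Gamma_{j-i}}{\Gamma_j}\le\Big(\frac{b+i}{b+2i}\Big)^i\le e^{-i^2/(b+2i)}\le e^{-i^2/(3b)}+e^{-i/3}.
\]
Summing over $i$ and using the symmetry $i\leftrightarrow j-i$ proves the convolution bound for $q=2$, with $\vartheta$ an absolute multiple of $\sqrt b$. Induction gives it for all $q$.

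Take $\delta=K/b$, with $K$ chosen so that $M_1\le\delta\Gamma_1$. Then $\delta\vartheta=\mathcal O(b^{-1/2})$. Assume $M_i\le\delta\Gamma_i$ for $i\le j$. If $K_0\delta\vartheta\le\frac12$, then $N_l\le\varepsilon\delta\Gamma_l$ for $l=j,j+1$, where $\varepsilon=2K_0^3\delta\vartheta$. Since $\Gamma_{j+1}=\Gamma_j(j+b)/\omega$ and $j+b\le b(j+1)$, \eqref{Mrec} gives
\[
M_{j+1}\le\delta\Gamma_j\big(j/\omega+K_1+K_1\varepsilon+K_1\varepsilon b/\omega\big).
\]
Choose $b$ so large that $K_0\delta\vartheta\le\frac12$, $K_1\varepsilon\le\frac12$ and $b\ge2\omega(K_1+1)$. The right side is then at most $\delta\Gamma_{j+1}$.
\end{proof}

\section{From the Averaged to the Full Dynamics}
\label{sec:full}

We now fix $b$, and we allow $K$ to depend on it.

\subsection{Error estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Put $X^{(n)}=\sum_{j\le n}X_j$ and $\epsilon_j=\Gamma_j\tau^{-j}$. Then $|X_j|_\tau\le\delta\epsilon_j$ for $j\ge1$, and
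\begin{equation}\label{ratio}
\epsilon_{j+1}/\epsilon_j=(j+b)/(\omega\tau).
\end{equation}
In Steps 1 and 2 we work on $\tau\ge\tau_n:=\max\{\tau_*,(n+b)/\omega\}$. There $\epsilon_1\ge\dots\ge\epsilon_n$, and $\sum_{j=1}^n\epsilon_j\le\epsilon_1+n\epsilon_2\le K/\tau$. We take $\tau_*$ so large that $K_0\delta\sum_{j=1}^n\epsilon_j\le\frac12$, and that the Taylor series of $F$ and $P$ converge at all points $X$ with $|X-X^{(n)}|_\tau\le1$.

\noindent\textbf{Step 1. The residual.}
By \eqref{rec}, the residuals of $X^{(n)}$ in the equations for $z$, $H$ and $\nu$ are
\[
Dz_n+\sum_{j<n}F_j-F(X^{(n)}),\qquad DH_n+\sum_{j<n}P_j-P(X^{(n)}),\qquad D\nu_n-H_n .
\]
By \eqref{maj} and \eqref{growth}, the differences involving $F$ and $P$ are bounded by
\begin{equation}\label{tail}
K_0\tau^{-2}\sum_{q\ge1}(K_0\delta)^q\sum_{\substack{i_1+\dots+i_q\ge n\\1\le i_1,\dots,i_q\le n}}\epsilon_{i_1}\cdots\epsilon_{i_q}.
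\end{equation}
In each tuple, let $l$ be the first index with $i_1+\dots+i_l\ge n$. Lower $i_l$ until this partial sum equals $n$. The product does not decrease, and at most $n$ tuples have the same image. Apply \eqref{growth} to the first $l$ factors and sum the others freely. Then \eqref{tail} is at most
\[
K_0\tau^{-2}\,n\epsilon_n\sum_{l\ge1}(K_0\delta)^l\vartheta^{l-1}\sum_{q'\ge0}2^{-q'}\le Kn\epsilon_n\tau^{-2}.
\]
The other terms are controlled by \eqref{D} and \eqref{growth}. The residual vector $\mathcal R_n$ thus satisfies $|\mathcal R_n|_\tau\le Kn\epsilon_n/\tau$.

\noindent\textbf{Step 2. Integration from infinity.}
Write the equations as $\dot X=\mathsf JX+\mathcal N(\tau,X)$, where $\mathsf J=\operatorname{diag}(i,0,0)$ and $\mathcal N=(F,P,H-h)$. On the set $|X-X^{(n)}|_\tau\le1$ we have $z,H=\mathcal O(\tau^{-1})$ and $r,G=\mathcal O(\tau^{-2})$. By \eqref{FP}, $\mathcal N$ has Lipschitz constant $K/\tau$ there in the norm $|\cdot|_\tau$. A decaying error $\mathbf e=X-X^{(n)}$ solves
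\begin{equation}\label{fixed}
\mathbf e(\tau)=-\int_\tau^\infty e^{\mathsf J(\tau-s)}\big[\mathcal N(s,X^{(n)}+\mathbf e)-\mathcal N(s,X^{(n)})-\mathcal R_n\big]\,ds .
\end{equation}
Use the norm $\|\mathbf e\|=\sup_{\tau\ge\tau_n}|\mathbf e|_\tau/\epsilon_n(\tau)$. We have $|\cdot|_\tau\le|\cdot|_s$ for $s\ge\tau$, and $\int_\tau^\infty\epsilon_n(s)\,ds/s=\epsilon_n(\tau)/n$. So for some constant $K_2$, the right side of \eqref{fixed} has norm at most $K_2\|\mathbf e\|/n+K_2$ and Lipschitz constant at most $K_2/n$.

Fix an integer $n_0\ge2K_2$. Enlarge $\tau_*$ so that $2K_2\epsilon_1\le1$ and $\omega\tau_*\ge n_0+b$. For $n\ge n_0$, the right side of \eqref{fixed} is a contraction of the ball $\|\mathbf e\|\le2K_2$. This gives a solution with $|X-X^{(n)}|_\tau\le2K_2\epsilon_n$ on $\tau\ge\tau_n$. The same estimate, on a sufficiently remote half-line, shows that only one solution satisfies $|X-X^{(n_0)}|_\tau=\mathcal O(\tau^{-n_0})$. Hence $X$ is independent of $n$, exists for $\tau\ge\tau_*$, and is unique.

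\noindent\textbf{Step 3. All orders.}
Let $n_*=\lfloor\omega\tau-b\rfloor\ge n_0$. For $n_0\le n\le n_*$, Step 2 gives $|X-\sum_{j<n}X_j|_\tau\le K\epsilon_n$. The same holds for $n<n_0$, on adding finitely many terms. For $n>n_*$, \eqref{ratio} gives $\epsilon_j\le2\epsilon_n$ whenever $n_*\le j\le n$, so the error is at most $Kn\epsilon_n$. Since $n\Gamma_n\le Kn^bn!/\omega^n$, we obtain \eqref{allorders}. Taking $n=\lfloor\omega\tau\rfloor$ and using $n!\le e\sqrt n\,(n/e)^n$ gives \eqref{optimal}.

Finally, $3H^2-\frac12y^2-V-\rho_m-G$ is constant along solutions of \eqref{full}. It tends to zero, so \eqref{constraint} holds. Also $H=h+\mathcal O(\tau^{-2})$ is positive for large $\tau_*$.
\end{proof}

\subsection{The correspondence between solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For $\xi=(z,r,G)$, write $|\xi|=[(|z|^2+r+G)/3]^{1/2}$. A small nonzero averaged state $\bar\xi=(\zeta,\varrho_2,\varrho_3)$ has $|\bar\xi|=h$ and age at least $\tau_*$. Let $\mathcal W(\bar\xi)$ be the state of the corresponding true solution at the same instant. By construction, $\mathcal W$ intertwines the flows. By \eqref{allorders} with $n=1,2$ and by $\nu_1=0$,
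\begin{equation}\label{W}
\mathcal W(\bar\xi)=(\zeta+Z,\ \varrho_2e^{-3\gamma\nu},\ \varrho_3e^{-p\nu}),\qquad|Z|+|\nu|\le K|\bar\xi|^2 .
\end{equation}

\noindent\textbf{Continuity.}
The age $\int_0^1x^{-1}(\sum_l\varrho_lx^{-w_l}/3)^{-1/2}dx$ is continuous in $\bar\xi$. Hence so is the averaged solution, viewed as a function of $\tau$. The coefficients of $X^{(n_0)}$ arise from it by products, derivatives and the quadratures in \eqref{res} and \eqref{Green}. Their derivatives of every order have uniform bounds by \eqref{Bprops}. By induction and dominated convergence, they depend continuously on $\bar\xi$. The iterates of \eqref{fixed} with $n=n_0$ are then continuous in $\bar\xi$, and they converge uniformly. Thus $Z$ and $\nu$ are continuous functions of $\bar\xi$.

\noindent\textbf{Surjectivity.}
Let $\xi=(z,r,G)\ne0$ be small. On the compact convex set $|Z'|\le|\xi|/2$, $|\nu'|\le1$, consider
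\[
(Z',\nu')\mapsto(Z,\nu)\big(z-Z',\ re^{3\gamma\nu'},\ Ge^{p\nu'}\big).
\]
The argument on the right is nonzero and has size at most $K|\xi|$. By \eqref{W}, the set is mapped into itself. Brouwer's theorem gives a fixed point, that is, a state $\bar\xi$ with $\mathcal W(\bar\xi)=\xi$. By Theorem~\ref{thm:global}, every expanding solution with $\phi\to0$ passes through such states $\xi$.

\noindent\textbf{Injectivity.}
Let $a$ be the scale factor of a true solution, and put $\bar a=ae^{-\nu}$. Then $\dot{\bar a}=h\bar a$, and
\[
\varrho_2\bar a^{3\gamma}=ra^{3\gamma},\qquad\varrho_3\bar a^p=Ga^p,\qquad\zeta=\alpha\,\bar a^{-3/2}e^{it},
\]
with $\alpha$ constant. We claim that the true solution also determines $\alpha$. By \eqref{age}, $\bar a^{3/2}=\mathcal O(\tau^{3/w_-})$. Take an integer $n>3/w_-$, and let $\Delta f(t)=f(t+\pi)-f(t)$. For $j\ge1$, the nonzero modes of $z_j$ are $\mathcal O(|\zeta|/\tau)$. By \eqref{Bprops}, $\Delta^n$ of its zero mode is $\mathcal O(\tau^{-n-2})$. Hence \eqref{allorders} gives
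\[
\Delta^nz=(-2)^n\zeta+\mathcal O(|\zeta|/\tau)+\mathcal O(\tau^{-n-1}),
\qquad
\alpha=\lim_{t\to\infty}(-2)^{-n}e^{-it}a^{3/2}\Delta^nz .
\]
Suppose that two averaged solutions have the same image. Their scale factors then solve the same first-order Friedmann equation, so they differ by a time shift $s$. The logarithm of their ratio is $\int_t^{t+s}h$. It is also the difference of the two functions $\nu$, which is $\mathcal O(t^{-2})$. By \eqref{age}, $s=0$.

With $\mathcal W(0)=0$, the map $\mathcal W$ is continuous and injective on a compact neighborhood of the origin, and its image contains such a neighborhood. It is therefore a homeomorphism onto its image.
\end{proof}

\section{The Quadratic Potential and Optimality of the Exponents}
\label{sec:quad}

Take $V=\frac12\phi^2$, $\gamma=1$ and $G=0$. The averaged solutions have
\[
h=\frac2{3\tau},\qquad\varrho_1=\frac{4\Omega_\phi}{3\tau^2},\qquad\varrho_2=\frac{4(1-\Omega_\phi)}{3\tau^2},\qquad\Omega_\phi\in[0,1].
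\]
Let $\phi_j=(z_j-z_j^*)/(\sqrt2i)$ be the $j$th correction to the field.

\begin{thm}[Optimality]\label{thm:sharp}
The identity
\begin{equation}\label{sharp}
\limsup_{j\to\infty}\Big(\frac1{j!}\sup_{\tau\ge\tau_*}\tau^{j+1}|\phi_j(\tau)|\Big)^{1/j}=\frac1\omega
\end{equation}
holds in the following cases.
\begin{enumerate}[label=(\alph*)]
\item For $\chi=e^{-2\beta\phi}$ and almost every real $\beta$, it holds with $\omega=1$, both for $\Omega_\phi=0$ and for almost every $\Omega_\phi\in(0,1)$.
\item For $\chi=e^{-\beta\phi^2}$ and every $\beta>0$, it holds with $\omega=2$ for almost every $\Omega_\phi\in(0,1)$.
\end{enumerate}
For these solutions, \eqref{allorders} fails if $\omega$ is replaced by any larger number, whatever the constants.
\end{thm}

\begin{lemma}\label{lem:potential}
Let $\Pi_j$ be polynomials that grow at most polynomially in $j$, uniformly on each disc in $\mathbb C$. Suppose that $\limsup_j|\Pi_j^{(l)}(0)|^{1/j}=1$ for some fixed $l\ge0$. Then $\limsup_j|\Pi_j(x)|^{1/j}=1$ for almost every real $x$.
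\end{lemma}

\begin{proof}
Otherwise there are $\theta<1$ and a compact set $E\subset\mathbb R$ of positive measure on which $|\Pi_j|\le K\theta^j$ for all $j$. Take a circle about $0$ that encloses $E$, and a larger disc. The set $E$ is not polar, so its harmonic measure in the disc minus $E$ is at least some $\eta>0$ on the circle. By the two-constants theorem~\cite{Ransford}, $|\Pi_j|$ is at most $\theta^{\eta j}$ times a polynomial in $j$ on the circle. Cauchy's estimate contradicts the hypothesis at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $Q=2/\tau^2$, and every operation in the recursion maps powers of $\tau$ to powers of $\tau$. Hence
\[
\phi_j=\sum_k\phi_{jk}\,\tau^{|k|-j-1}\zeta^{[k]},
\]
where the $\phi_{jk}$ are polynomials in $(\beta,\Omega_\phi)$. To evaluate them at complex parameters, treat $z^*$ as an independent unknown that obeys the conjugate equation. The functions $h$ and $Q$ do not change. The source in \eqref{res} for $j=1$ still vanishes, since this is a polynomial identity. The proof of Lemma~\ref{lem:growth} otherwise uses only bounds on $\|\varrho_l\|_2$ and on the Taylor coefficients of $A$, so it applies uniformly on bounded sets of complex parameters. Thus $\omega^j\phi_{jk}/j!$ satisfies the growth assumption of Lemma~\ref{lem:potential} in each parameter.

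The function $\tau^{j+1}\phi_j$ is periodic, with Fourier coefficients of modulus $|\phi_{jk}|(4\Omega_\phi/3)^{|k|/2}$. It therefore suffices to bound one coefficient from below. At $\Omega_\phi=0$ the product rule is $\zeta\zeta^*=0$. The zero modes then form a closed system, and mode $1$ obeys its linearization.

(a) Here $A=e^{\beta\phi}$. Let $\Omega_\phi=0$ and consider the zero modes. At $\beta=0$ they are $\phi=0$, $H=h$ and $\nu=0$. Their derivative $\psi=\partial_\beta\phi|_{\beta=0}$ is the formal solution of
\[
\ddot\psi+\frac2\tau\dot\psi+\psi=-\frac4{3\tau^2},\qquad\text{namely}\qquad\psi=-\frac43\sum_{l\ge0}\frac{(-1)^l(2l)!}{\tau^{2l+2}} .
\]
So $|\partial_\beta\phi_{j0}|=\frac43(j-1)!$ at $\beta=0$ for odd $j$. Lemma~\ref{lem:potential}, applied to $\phi_{j0}/j!$ in the variable $\beta$, proves \eqref{sharp} at $\Omega_\phi=0$ for almost every $\beta$. For each such $\beta$, apply the lemma again in the variable $\Omega_\phi$.

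(b) Here $A=e^{\beta\phi^2/2}$. At $\Omega_\phi=0$ the zero modes are again $\phi=0$, $H=h$ and $\nu=0$. Mode $1$ formally solves $\ddot\phi+2\dot\phi/\tau+(1+\beta\varrho_2)\phi=0$, with $\zeta\propto e^{i\tau}/\tau$. This gives
\[
2i(j+1)\phi_{j+1,1}=\big[j(j+1)+\tfrac43\beta\big]\phi_{j1},\qquad\phi_{01}\ne0 .
\]
Hence $|\phi_{j1}|\ge|\phi_{11}|\,(j-1)!/2^{j-1}>0$ for $j\ge1$. Apply Lemma~\ref{lem:potential} to $2^j\phi_{j1}/j!$ in the variable $\Omega_\phi$.

Finally, suppose that \eqref{allorders} held with $\omega'>\omega$. Subtracting the cases $n=j$ and $n=j+1$ would bound the left side of \eqref{sharp} by $1/\omega'$.
\end{proof}

\begin{rem}
A different choice of truncation order does not improve the exponent in \eqref{optimal}. Take case (a) with $\Omega_\phi=0$, and let the order $n(\tau)$ increase to infinity by unit steps. When it passes from $j$ to $j+1$, the approximation to $\tau\phi$ jumps by $|\phi_{j0}|\tau^{-j}$. For every $\theta<1$ and infinitely many $j$, this is at least $j!\,(\theta/\tau)^j\ge e^{-\tau/\theta}$. The error is therefore not $\mathcal O(e^{-\omega'\tau})$ for any $\omega'>1$.
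\end{rem}

\section{Concluding remarks}
\label{sec:end}

For a single well of positive mass and zero height, with analytic data at the minimum, Theorems~\ref{thm:global} and~\ref{thm:main} describe every expanding solution. The field reaches the minimum, the solution selects exactly one averaged three-fluid universe, and the averaging series reproduces it up to a power of $m\tau$ times $e^{-\omega m\tau}$. This holds for every $p>0$ and $\gamma\in[1,2]$ and for couplings of any strength. No stability assumption on the averaged equilibria is needed.

We have not optimized the power $b$. Optimality of the exponents is proved for the families in Theorem~\ref{thm:sharp}, and particular models may have smaller errors. Degenerate minima and positive spatial curvature are outside the averaging theorem. In the first case the frequency tends to zero. In the second, $G$ is negative and the proof of complete monotonicity no longer applies.

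\end{document}
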